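# Local Kinetic Equality and Optimal Precision in Extended Markov Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic equality for susceptibilities (KSE) and the kinetic uncertainty relation compare the precision of an observable with the dynamical activity of the entire system. For a local observable, they give no bound in the thermodynamic limit. We prove a local KSE for interacting Markov jump processes on any graph of bounded degree, with the original KSE as one special case. It bounds the precision by a capacity of the observed region, which stays finite as the system grows. We also prove that this capacity is the optimal bound, up to factors that depend only on the degree, for every graph, region and duration. Consequences include an area law for currents and final states, and a universal $\tau^3$ limit for observables of the trajectory of a site.

---

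*Introduction.—* Measurements on a nonequilibrium system usually access a small part of it, such as one junction in a circuit or one cell in a tissue. It is natural to ask how precise such a local signal can be when the rest of the system is free to assist it. Stochastic thermodynamics [1] limits precision by entropy production, through the thermodynamic uncertainty relation [2], and by the mean number of jumps $\mathcal K$, through the kinetic uncertainty relation (KUR) [3,4].

Monnai [5] obtained KUR from a kinetic equality for susceptibilities (KSE), which is closely related to the fluctuation response inequality [6]. KUR has also been sharpened by including entropy production [7] and by the clock uncertainty relation (CUR) [8,9]. More recently, exact finite-time fluctuation-response relations [10,11] and extensions to dynamics with memory [12] have been derived. The explicit cost that these relations assign to a global change of speed is extensive, however. For a Markov system of $N$ active units it grows like $N$, even if only one unit is observed.

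In this Letter, we derive a local KSE in which each unit has its own time parametrization. Optimizing over this freedom replaces $\mathcal K$ by a geometric quantity that is bounded uniformly in $N$. We then construct a process that attains the new bound up to a constant factor. Neither stationarity nor local detailed balance is assumed.

*Local Kinetic Equality for Susceptibilities.—* Let $G$ be a finite connected graph with $N$ sites and degrees at most $D\ge1$. We write $\mathcal N_x$ for the site $x$ together with its neighbors. The graph Laplacian $\Delta$ is defined by $(h,\Delta h)=\sum_{\{x,y\}}(h_x-h_y)^2$, where the sum runs over edges. Its spectrum lies in $[0,2D]$.

Each site carries a variable $\sigma_x$ with finitely many values, and a jump changes one variable. The rates at $x$ depend only on the variables in $\mathcal N_x$, and their sum obeys $\kappa_x(\sigma)\le\gamma$. The initial distribution is arbitrary. A graph with one site describes a general finite master equation.

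With the local activity $a_x(t)=\langle\kappa_x(\sigma(t))\rangle$, the dynamical activity during $[0,\tau]$ is $\mathcal K=\sum_x\int_0^\tau a_x\,dt$. As in Ref. [5], we multiply all rates by $1+\alpha$ and define the susceptibility $\chi_f=\partial_\alpha\langle f\rangle_\alpha|_{\alpha=0}$.

We observe a nonempty set $A$ of sites. Its *record* consists of the initial values in $A$ and, for each $x\in A$, the list of jumps at $x$. An entry of the list gives the time of the jump and the configuration in $\mathcal N_x$ just before and after it. We distinguish two classes of square-integrable observables.

- A *timed* observable is any functional of the record.
- An *untimed* observable depends only on the initial values and on the separate lists with the times erased. Examples are currents, jump counts and functions of the final state. For these, $\chi_f=\tau\partial_\tau\langle f\rangle$.

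A *local time* is a family of $C^1$ functions $u_x(t)$ with $u_x(0)=0$. Let $A^+=\bigcup_{x\in A}\mathcal N_x$. We call $u$ admissible if

$$
\begin{aligned}
u_x(\tau)&=\tau &&\text{for } x\in A &&\text{(untimed case)},\\
u_x(t)&=t &&\text{for } x\in A^+,\ 0\le t\le\tau &&\text{(timed case)}.
\end{aligned}\tag{1}
$$

We put $g_{xy}=u_x-u_y$.

We generate the dynamics by a graphical construction [13]. Each site makes *attempts* at the times of an independent Poisson process of rate $2\gamma$. Each attempt has an independent fair sign $\zeta=\pm1$. An attempt with $\zeta=+1$ is *active*: it performs each possible jump at its site with probability equal to the rate of that jump divided by $\gamma$. In all other cases nothing happens.

A *pair* is an attempt at $y$ followed by an attempt at a neighbor $x$, with no attempt in $\mathcal N_x\cup\mathcal N_y$ between them. Its *gap* $I$ is the interval from the preceding to the following attempt in $\mathcal N_x\cup\mathcal N_y$, cut off at $0$ and $\tau$. Let $n_x(t)$ count the jumps at $x$, and let $\zeta,\zeta'$ be the signs of a pair. We define $S_u=M_u+W_u$ by

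$$
M_u=\sum_x\int_0^\tau\dot u_x\,(dn_x-\kappa_x\,dt),\qquad
W_u=\sum_{\rm pairs}\frac{2\zeta\zeta'}{|I|^2}\int_I g_{xy}\,dt ,\tag{2}
$$

and we write $\mathcal K_u=\langle S_u^2\rangle$. Our first main result is the following.

**Theorem 1 (local KSE).** *For every admissible $u$, we have $\langle S_u\rangle=0$, and every observable $f$ of the corresponding class satisfies*

$$
\chi_f=\langle fS_u\rangle .\tag{3}
$$

*For a set $\mathbf f$ of such observables, let $\Xi_u$ be the covariance matrix of $(\mathbf f,-S_u)$. If it is invertible, then*

$$
(\boldsymbol\chi_{\mathbf f},-\mathcal K_u)\,\Xi_u^{-1}\,(\boldsymbol\chi_{\mathbf f},-\mathcal K_u)^{\rm T}=\mathcal K_u .\tag{4}
$$

*Moreover,*

$$
\sqrt{\mathcal K_u}\le\Big[\sum_x\int_0^\tau a_x\dot u_x^2\,dt\Big]^{1/2}
+\Big[32\gamma^2\sum_{\{x,y\}}\int_0^\tau\big(2D\gamma\,g_{xy}^2+|g_{xy}\dot g_{xy}|\big)dt\Big]^{1/2}.\tag{5}
$$

Equation (4) follows from Eq. (3), because $(-\boldsymbol\chi_{\mathbf f},\mathcal K_u)^{\rm T}$ is the last column of $\Xi_u$. The substance of the theorem is that Eq. (3) holds for all admissible $u$, with the variance bound (5). The perturbation acts everywhere, but $u$ may vanish away from $A$, and distant sites then do not contribute to $\mathcal K_u$.

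*Corollaries.—* Let $C$ be the covariance matrix of $\mathbf f$, assumed invertible. Expanding a square and using Eq. (3), we obtain

$$
\boldsymbol\chi_{\mathbf f}C^{-1}\boldsymbol\chi_{\mathbf f}^{\rm T}
+{\rm Var}\big[S_u-\boldsymbol\chi_{\mathbf f}C^{-1}\mathbf f^{\rm T}\big]=\mathcal K_u .\tag{6}
$$

The uniform choice $u_x(t)=t$ is always admissible, and it gives $W_u=0$ and $\mathcal K_u=\mathcal K$. Equation (4) is then exactly the KSE of Ref. [5], and Eq. (6) implies KUR and its multivariate form. Hence the bound

$$
\frac{\chi_f^2}{{\rm Var}[f]}\le\inf_u\mathcal K_u\tag{7}
$$

is never weaker than KUR. The same is true if $\mathcal K_u$ is replaced by its estimate (5).

To evaluate the improvement, we put $T=\gamma\tau$ and define the capacity

$$
\mathcal C_p(A)=T\min_{h=1\text{ on }A}\big(h,(1+T^2\Delta)^p\,h\big).\tag{8}
$$

We take $p=1/2$ for untimed observables and $p=1$ for timed ones. Our second main result is that this capacity is the optimal bound.

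**Theorem 2 (optimal precision).** *Let $\mathcal I_p(A)$ be the supremum of $\chi_f^2/{\rm Var}[f]$ over all processes of the above type on $G$ with the given $\gamma$, all initial distributions, and all observables of $A$ of class $p$. For every $G$, $A$ and $\tau>0$,*

$$
c_D\,\mathcal C_p(A)\le\mathcal I_p(A)\le C_D\,\mathcal C_p(A).\tag{9}
$$

*Here $c_D>0$ depends only on $D$. One can take $C_D=160D$ for $p=1/2$ and $C_D=160D(1+\sqrt{2D})^2$ for $p=1$.*

The trial function $h\equiv1$ gives $\mathcal C_p\le NT$, the largest possible activity. The indicator function of $A$, together with Jensen's inequality, gives

$$
\mathcal C_p(A)\le T|A|\,(1+DT^2)^p ,\tag{10}
$$

which does not involve $N$. Thus the precision of a single site grows at most like $T^2$ for untimed observables and like $T^3$ for timed ones, however large the network is.

The next two sections explain the ideas behind the theorems. Complete proofs are given in the Supplemental Material.

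*Local Time Reparametrization.—* Updates at nonadjacent sites commute. If we shift the time axis of each site separately, the record can change only when two updates at neighboring sites exchange their order. The effect of these exchanges is a commutator of local generators, weighted by the difference $g_{xy}$ of the shifts.

A commutator inserts two updates at the same instant, so it cannot be represented directly by a reweighting of trajectories. However, the two updates can be spread over their gap without changing the record. This yields the weight $W_u$, which has finite variance. The random signs make different pairs exactly uncorrelated.

The resulting cost is bounded by a Dirichlet energy on the space-time network $G\times[0,\tau]$. In this picture, KUR corresponds to the uniform field between two parallel electrodes. For untimed observables, the upper electrode need only cover $A$, and the precision is bounded by the effective conductance of this smaller contact.

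*Optimal Clock.—* For the converse, we let each site copy the states of its neighbors at rate $\gamma$. The region $A$ then learns the causal order of the jumps in its past, but not the times of the jumps outside $A$. It can still estimate the elapsed time by a weighted count of these jumps.

The estimate is unbiased if the weights at each instant sum to one, and its variance is small if they are widely spread. We spread them backward in time by a conservative flow, using a local synchronization rule that depends only on causal order. A polynomial approximation of the optimal electrical flow respects causality and loses only a constant factor.

*Example.—* Consider a $d$-dimensional periodic lattice in the limit $N\to\infty$, with $T\ge2$. The symbol $\asymp$ denotes equality up to factors that depend only on $d$. For a single site, Eq. (8) gives

$$
\mathcal C_p=T\Big[\int_{[-\pi,\pi]^d}\frac{d^d\mathbf k}{(2\pi)^d}\,(1+T^2\lambda_{\mathbf k})^{-p}\Big]^{-1},\qquad
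\lambda_{\mathbf k}=2\sum_{i=1}^d(1-\cos k_i).\tag{11}
$$

Since $\lambda_{\mathbf k}\asymp|\mathbf k|^2$, the optimal precision has the following orders. KUR gives no bound in this limit.

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| untimed | $T^2/\ln T$ | $T^2$ | $T^2$ |
| timed | $T^2$ | $T^3/\ln T$ | $T^3$ |

For instance, a local current with mean $j\tau$ in a chain has a variance of at least a constant times $(j/\gamma)^2\ln T$. For $d\ge2$, a single site can display the elapsed time with an error bounded uniformly in $\tau$.

For a cube of side $L$ and $d>2p$, we obtain

$$
\mathcal I_p\asymp TL^d\,(1+T/L)^{2p}.\tag{12}
$$

For $T\ll L$, this is the volume law $TL^d$. For $T\gg L$ and $d\ge2$, untimed observables obey the area law $\mathcal I_{1/2}\asymp T^2L^{d-1}$.

*Comparison with related works.—* The bounds of Refs. [3–5,7–9] use properties of the whole system. If every site jumps at rate $\gamma$, both KUR and CUR give $NT$, so that Eq. (9) improves on them by a factor that diverges with $N$. CUR remains the sharp long-time result for a small stationary system that is observed completely.

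The identities of Refs. [10–12] are exact for a given model. They express fluctuations or accessible information through responses, projected scores or conditional jump intensities, which must be computed for that model. Theorem 2 bounds the accessible information for all models at once and determines its largest possible order.

Local activities are known to bound the response to *local* perturbations [14], whereas $\chi_f$ is the response to a global one. Existing relations for subsystems [15,16] require an autonomous subsystem or contain terms that depend on its coupling to the rest.

The closest idea for removing the system size comes from probability theory. Mountford [17] and Ramírez and Varadhan [18] proved that the limit points of one-dimensional finite-range particle systems are stationary. The argument of Ref. [18] changes the speed inside a light cone, and the logarithm for final states in $d=1$ is a quantitative counterpart of these results. The light cone of a site contains of order $T^{d+1}$ updates, however, which exceeds the optimal timed precision for every $d\ge2$. Our slowly varying deformation is closer in spirit to the Mermin–Wagner argument [19].

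Effective resistance is known to govern clock synchronization from noisy linear measurements of offsets [20,21]. Theorem 2 assumes no measurement model and covers arbitrary nonlinear dynamics and observables. Our construction borrows the exchange of complete histories [22] and the synchronizer [23] from distributed computing. It uses Fejér polynomials in the manner of finite-range decompositions of Green functions [24].

*Conclusion.—* We have extended KSE to a family of exact equalities labeled by local times. This family determines the optimal precision of any region of an extended Markov system, up to factors depending on the degree. We have not optimized these factors. The attaining process is transient and uses a large, though finite, local memory. The optimum for a prescribed number of local states or a prescribed dissipation remains open.

---

# Supplemental Material

## Introduction

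Section I proves Theorem 1. Sections II and III prove the upper and lower bounds of Theorem 2, and Sec. IV derives Eq. (12).

We use the Mecke formula [25, Ch. 4]. For a Poisson process $\omega$ of finite intensity measure $\nu$, and for nonnegative or integrable $H$,

$$
\Big\langle\sum_{\substack{e_1,\dots,e_l\in\omega\\ \text{distinct}}}H(e_1,\dots,e_l;\omega)\Big\rangle
=\int\nu(de_1)\cdots\nu(de_l)\,\big\langle H(e_1,\dots,e_l;\omega+e_1+\dots+e_l)\big\rangle .\tag{S1}
$$

## I. Rigorous derivation of the local KSE

Let $M$ denote $M_u$ for $u_x(t)=t$. The likelihood ratio of the perturbed trajectories is $(1+\alpha)^{\sum_xn_x(\tau)}\exp(-\alpha\sum_x\int_0^\tau\kappa_xdt)$. Since the rates are bounded, it is differentiable in mean square at $\alpha=0$, with derivative $M$. Hence $\chi_f=\langle fM\rangle$.

Put $v_x=u_x-t$. Then $S_u=M+M_v+W_v$, so Eq. (3) is equivalent to

$$
\langle f\,(M_v+W_v)\rangle=0 .\tag{S2}
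$$

We show below that $W_v$ is square integrable. By density, it therefore suffices to treat bounded $f$.

We attach to each attempt an independent uniform variable that selects its outcome. An attempt at $x$ reads only the variables in $\mathcal N_x$ and changes only $\sigma_x$. This gives the following property.

**(C)** *Suppose that $f$ is untimed or that $x\notin A$. Then $f$ is unchanged if an attempt at $x$ is moved in time without crossing another attempt in $\mathcal N_x$.*

We write $f^x_t$ for the value of $f$ after an active attempt is added at $(x,t)$. We write $f^{yx}_t$ for its value after two active attempts are added at time $t$, first at $y$ and then at $x$. Averages include the uniform variables of the added attempts.

### Local responses and commutators

Define

$$
R_x(t)=\gamma\langle f^x_t-f\rangle,\qquad
B_{yx}(t)=\gamma^2\langle f^{yx}_t-f^{xy}_t\rangle=-B_{xy}(t).
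$$

Multiply the rates at $x$ by $1+\epsilon\dot v_x(t)$. The derivative of $\langle f\rangle$ at $\epsilon=0$, computed from the weights of the trajectories, is $\langle fM_v\rangle$. The same perturbation is realized by multiplying the intensity $\gamma$ of the active attempts by $1+\epsilon\dot v_x(t)$. Differentiating the Poisson weight and using Eq. (S1), we find

$$
\langle fM_v\rangle=\sum_x\int_0^\tau\dot v_xR_x\,dt .\tag{S3}
$$

Let $x$ be a site to which (C) applies, and move the added attempt from $t_1$ to $t_2>t_1$. The value of $f$ changes only when it crosses an active attempt in $\mathcal N_x$. Summing these changes and applying Eq. (S1), we obtain

$$
R_x(t_2)-R_x(t_1)=\sum_{y\sim x}\int_{t_1}^{t_2}B_{yx}\,dt .\tag{S4}
$$

Crossings with attempts at $x$ itself have zero mean, because the two uniform variables are exchangeable.

In the timed case $v_x\equiv0$ on $A$, so Eq. (S4) applies to every site that contributes to Eq. (S3). We now integrate by parts. The boundary terms vanish, because $v_x(0)=0$ for all $x$, $v_x(\tau)=0$ for $x\in A$, and $R_x(\tau)=0$ for $x\notin A$. Using the antisymmetry of $B$ and $v_x-v_y=g_{xy}$, we get

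$$
\langle fM_v\rangle=-\sum_{\{x,y\}}\int_0^\tau g_{xy}B_{yx}\,dt .\tag{S5}
$$

### Representation of the commutators

Fix an edge $\{x,y\}$ on which $g_{xy}$ is not identically zero. In the timed case, Eq. (1) implies that neither endpoint is in $A$. Thus (C) applies to both endpoints in either case.

The attempts in $\mathcal N_x\cup\mathcal N_y$ divide $[0,\tau]$ into intervals $I$. An added attempt at $y$ and a later added attempt at $x$ form a pair exactly when they lie in the same interval $I$. This interval is then their gap.

The allowed times of the two attempts fill a triangle of area $|I|^2/2$. By (C), $f$ does not depend on the position in this triangle. The average of $\zeta\zeta'f$ over the two added signs is

$$
\tfrac14\big(f^{yx}_t-f^y_t-f^x_t+f\big)\qquad\text{for any }t\text{ inside }I .
$$

By Eq. (S1), pairs with the order $y,x$ therefore contribute to $\langle fW_v\rangle$ the amount

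$$
\begin{aligned}
&(2\gamma)^2\Big\langle\sum_I\frac{|I|^2}{2}\,\frac{2}{|I|^2}\int_Ig_{xy}\,\tfrac14\big(f^{yx}_t-f^y_t-f^x_t+f\big)dt\Big\rangle\\
&\qquad=\gamma^2\int_0^\tau g_{xy}\big\langle f^{yx}_t-f^y_t-f^x_t+f\big\rangle dt .
\end{aligned}\tag{S6}
$$

For the opposite order, $g_{xy}$ changes sign and $f^{yx}_t$ becomes $f^{xy}_t$. The two orders together give $\int_0^\tau g_{xy}B_{yx}\,dt$. Summed over the edges, this cancels Eq. (S5) and proves Eq. (S2).

### Variance of the weight

The integrators in $M_u$ are compensated counting processes without simultaneous jumps. Hence

$$
\langle M_u\rangle=0,\qquad\langle M_u^2\rangle=\sum_x\int_0^\tau a_x\dot u_x^2\,dt .\tag{S7}
$$

Given the sites and times of all attempts, the products $\zeta\zeta'$ of distinct pairs are orthonormal and have zero mean. Therefore $\langle W_u\rangle=0$, and only diagonal terms contribute to $\langle W_u^2\rangle$.

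Let $\bar g_I$ be the average of $g_{xy}$ over $I$. Equation (S1), applied to both orders on each edge, gives

$$
\langle W_u^2\rangle=\sum_{\{x,y\}}2(2\gamma)^2\Big\langle\sum_I\frac{|I|^2}{2}\Big(\frac{2\bar g_I}{|I|}\Big)^2\Big\rangle
=16\gamma^2\sum_{\{x,y\}}\Big\langle\sum_I\bar g_I^2\Big\rangle .\tag{S8}
$$

If $t_I$ is the left endpoint of $I$, then $\bar g_I^2\le g_{xy}(t_I)^2+2\int_I|g_{xy}\dot g_{xy}|dt$. The first left endpoint is $0$, where $g_{xy}$ vanishes. The others form a Poisson process of rate $2\gamma|\mathcal N_x\cup\mathcal N_y|\le4D\gamma$. Thus

$$
\langle W_u^2\rangle\le32\gamma^2\sum_{\{x,y\}}\int_0^\tau\big(2D\gamma\,g_{xy}^2+|g_{xy}\dot g_{xy}|\big)dt .\tag{S9}
$$

The triangle inequality now gives Eq. (5), which completes the proof of Theorem 1. ∎

## II. Upper bound by the capacity

From here on we choose units with $\gamma=1$, so that $T=\tau$. We use

$$
a_x\le1,\qquad 2|g\dot g|\le g^2+\dot g^2,\qquad \sum_{\{x,y\}}\dot g_{xy}^2=(\dot u,\Delta\dot u)\le2D\|\dot u\|^2 .
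$$

Equations (S7) and (S9) then give

$$
\begin{aligned}
\mathcal K_u&\le\int_0^\tau\big[(2+64D)\|\dot u\|^2+(128D+32)(u,\Delta u)\big]dt\le160D\,\mathcal E[u],\\
\mathcal E[u]&=\int_0^\tau\big[\|\dot u\|^2+(u,\Delta u)\big]dt .
\end{aligned}\tag{S10}
$$

### Untimed observables

For $h=1$ on $A$, the local time

$$
u(t)=\tau\,\frac{\sinh(t\sqrt\Delta)}{\sinh(\tau\sqrt\Delta)}\,h
$$

is admissible. On the kernel of $\Delta$, the ratio means $t/\tau$. Since $\ddot u=\Delta u$, we have

$$
\mathcal E[u]=(u(\tau),\dot u(\tau))=\tau^2\big(h,\sqrt\Delta\coth(\tau\sqrt\Delta)\,h\big)\le\tau\big(h,(1+\tau^2\Delta)^{1/2}h\big).
$$

The last step uses $z^2\coth^2z=z^2+z^2/\sinh^2z\le1+z^2$. Equation (7) now gives $\mathcal I_{1/2}(A)\le160D\,\mathcal C_{1/2}(A)$.

### Timed observables

For $h=1$ on $A^+$, the local time $u(t)=th$ is admissible, and $\mathcal E[u]\le\tau(h,(1+\tau^2\Delta)h)$. Hence $\mathcal I_1(A)\le160D\,\mathcal C_1(A^+)$.

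It remains to compare $A^+$ with $A$. Let $h=1$ on $A$, and put $\delta=(1-h)\mathbf 1_{A^+\setminus A}$, so that $h+\delta=1$ on $A^+$. Every site of $A^+\setminus A$ has an edge to $A$, and thus $\|\delta\|^2\le(h,\Delta h)$. Consequently,

$$
(\delta,(1+\tau^2\Delta)\delta)\le(1+2D\tau^2)(h,\Delta h)\le2D\,(h,(1+\tau^2\Delta)h).
$$

The triangle inequality gives $\mathcal C_1(A^+)\le(1+\sqrt{2D})^2\mathcal C_1(A)$. This proves the upper bound in Eq. (9). ∎

## III. Attainability of the capacity

In this section, $\lesssim$ denotes an inequality up to a factor that depends only on $D$.

Let $Q=(1+\tau^2\Delta)^p$, and let $h$ be the minimizer in Eq. (8). Then $Qh$ vanishes outside $A$. The vector $\mu=Qh/(h,Qh)$ is therefore supported in $A$ and satisfies

$$
\sum_x\mu_x=1,\qquad(\mu,Q^{-1}\mu)=\tau/\mathcal C_p(A).\tag{S11}
$$

For $p=1$, we also have $\mu\ge0$. Indeed, truncating $h$ to $[0,1]$ does not increase the quadratic form, so $0\le h\le1$, and hence $Qh\ge1$ on $A$.

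By Eq. (S11), it suffices to find a process and an observable with

$$
\chi_f\ge\tau/2,\qquad{\rm Var}[f]\lesssim\tau\,(\mu,Q^{-1}\mu).\tag{S12}
$$

Put $\beta=2\ln(2D+2)$. If $\tau<4\beta$, let every site jump at rate one and take $f=\sum_x\mu_xn_x(\tau)$. Then $\chi_f=\tau$ and ${\rm Var}[f]=\tau\|\mu\|^2$. Since $\|Q\|\lesssim1$, Eq. (S12) holds. We now assume $\tau\ge4\beta$.

### The process

All sites start in a blank state. At rate one, site $x$ replaces its state by the labeled list $(\sigma_y)_{y\in\mathcal N_x}$. The jump times are independent Poisson processes. The local states form a countable set, which we make finite at the end of this section.

Call a jump *visible* if it occurs in $A$, or if it precedes a visible jump at the same or an adjacent site. Unfolding the nested lists in the final state of $A$ reveals all visible jumps. It also reveals the order of any two of them that occur at equal or adjacent sites.

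### Synchronization

We read the trajectory in the backward time $s=\tau-t$. Let $r(x)$ be the distance from $x$ to $A$. Each site has a level $\ell_x$, equal to $r(x)$ at $s=0$.

At a jump of $x$, its level increases by one if $\ell_x\le\ell_y$ for all neighbors $y$. Otherwise it stays fixed. This rule preserves $|\ell_x-\ell_y|\le1$ on every edge. We call the jump that raises $\ell_x$ from $k$ to $k+1$ *step $k$ of $x$*.

Equivalently, for $k\ge r(x)$, step $k$ of $x$ is the first jump of $x$, in backward time, after the steps $k-1$ of all $y\in\mathcal N_x$ with $r(y)\le k-1$. For $k\ge1$ there is at least one such $y$, and steps with $k=0$ occur in $A$. By induction on $k$, all steps are visible and can be identified from the final state of $A$.

Continue the Poisson processes to all $s>0$, and let $b_x(k)$ be the backward time of step $k$ of $x$. It is the maximum of at most $D+1$ times $b_y(k-1)$, plus an independent exponential variable of mean one. By induction, $\langle e^{b_x(k)/2}\rangle\le(2D+2)^{k+1}$. Jensen's inequality gives

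$$
\langle b_x(k)\rangle\le\beta(k+1).\tag{S13}
$$

In particular, the mean time during which $\ell_x<n$ is at most $\beta n$.

### Transport of weights

Let $w_0$ and $i_k$ be vectors supported in $A$, and let $\phi_k$ be supported in $\{r\le k\}$. Only finitely many $i_k$ and $\phi_k$ will be nonzero. Define

$$
j_k(x,y)=\phi_k(x)-\phi_k(y),\qquad w_{k+1}=w_k+i_k-\Delta\phi_k .
$$

Assign each edge to an endpoint with the smaller value of $r$, breaking ties arbitrarily.

We define real weights $m_x(s)$, starting from $m(0)=w_0$. At step $k$ of $x$, we add $i_k(x)$ to $m_x$. We also transfer the amount $j_k(x,y)$ from $x$ to $y$ along every edge assigned to $x$. No nonzero transfer is omitted, because $j_k$ vanishes on these edges when $k<r(x)$.

Neighboring levels differ by at most one. With $j_{-1}=0$, it follows that

$$
|m_x-w_k(x)|\le\sum_{y\sim x}\big(|j_{k-1}(x,y)|+|j_k(x,y)|\big)\qquad\text{while }\ell_x=k .\tag{S14}
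$$

Now consider the weighted count

$$
F=\sum_x\ \sum_{\text{jumps of }x\text{ at }s\le\tau}m_x(s-).\tag{S15}
$$

If a jump has nonzero weight, then either it lies in $A$, or it precedes in forward time a step in $\mathcal N_x$. In both cases it is visible. Its weight is determined by its order relative to the steps in $\mathcal N_x$. Thus $F$ is a function of the final state of $A$.

The weights are bounded and predictable in backward time, and a reversed Poisson process is again Poisson. Put $Z=\int_0^\tau\sum_xm_x(s)\,ds$. The compensation formula and the martingale isometry give

$$
\langle F\rangle_\alpha=(1+\alpha)\langle Z\rangle_\alpha,\qquad
{\rm Var}[F-Z]=\sum_x\int_0^\tau\langle m_x(s)^2\rangle\,ds .\tag{S16}
$$

### Polynomial filters

For $\lambda=2D\sin^2(\theta/2)$ with $0\le\theta\le\pi$, define

$$
q_n(\lambda)=\Big[\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big]^2=\frac1{n^2}\sum_{a,b=1}^n\cos\big((a-b)\theta\big).
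$$

This is a polynomial of degree $n-1$ in $\lambda$, with $q_n(0)=1$ and $q_1\equiv1$. The first expression gives $0\le q_n\le\min(1,2D/(n^2\lambda))$. The second, together with $|\sin lz|\le|l||\sin z|$ for integer $l$, gives $1-q_n\le n^2\lambda$. Therefore

$$
q_n^2+\frac{(1-q_n)^2}{n^2\lambda}+\frac{(q_n-q_{2n})^2}{n^2\lambda}\lesssim\frac1{1+n^2\lambda}.\tag{S17}
$$

Below, $q_n$ means $q_n(\Delta)$, and division by $\Delta$ means division of polynomials. A polynomial of degree $l$ in $\Delta$ maps $\mu$ to a vector supported in $\{r\le l\}$.

### Untimed observables

Let $n_*$ be the largest power of two not exceeding $\tau$. Take $w_0=\mu$ and $i_k=0$. For each power of two $n<n_*$, set

$$
\phi_k=\frac1{2n}\,\frac{q_n-q_{2n}}{\Delta}\,\mu\qquad(2n\le k<4n),
$$

and let all other $\phi_k$ vanish. The polynomial has degree $2n-2\le k$, so the support condition holds.

On the block $2n\le k\le4n$, the vector $w_k$ interpolates linearly between $q_n\mu$ and $q_{2n}\mu$. It equals $\mu$ for $k\le2$ and $q_{n_*}\mu$ for $k\ge2n_*$. The total weight is always one, so $Z=\tau$. By Eq. (S16), the untimed observable $f=F$ has $\chi_f=\tau$.

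We insert Eq. (S14) into Eq. (S16). The terms belonging to block $n$ occur only while $\ell_x\le4n$. By Eq. (S13), this lasts a mean time of at most $\beta(4n+1)$. The final profile $q_{n_*}\mu$ lasts at most $\tau<2n_*$. Since $\sum_{\{x,y\}}j_k(x,y)^2=(\phi_k,\Delta\phi_k)$, we obtain

$$
\begin{aligned}
{\rm Var}[f]&\lesssim\sum_{n=1,2,4,\dots,n_*}n\Big(\mu,\Big[q_n^2+\frac{(q_n-q_{2n})^2}{n^2\Delta}\Big]\mu\Big)\\
&\lesssim\Big(\mu,\sum_{n=1,2,4,\dots,n_*}\frac n{1+n^2\Delta}\,\mu\Big).
\end{aligned}\tag{S18}
$$

For an eigenvalue $\lambda$, we split the sum at $n=\lambda^{-1/2}$. The two geometric series show that it is at most a constant times

$$
\min(\tau,\lambda^{-1/2})\le\sqrt2\,\tau\,(1+\tau^2\lambda)^{-1/2}.
$$

This proves Eq. (S12) for $p=1/2$.

### Timed observables

Put $n=\lfloor\tau/(4\beta)\rfloor$, so that $n\ge\tau/(8\beta)$. Take $w_0=0$ and

$$
i_k=\frac\mu n,\qquad\phi_k=\frac1n\,\frac{1-q_n}{\Delta}\,\mu\qquad(n\le k<2n),
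$$

with all other $i_k$ and $\phi_k$ equal to zero. The support condition again holds. Each $w_k$ is a multiple of $q_n\mu$ with a coefficient in $[0,1]$.

The total weight changes only at steps in $A$, whose times belong to the record. Hence $f=F-Z$ is a timed observable. Equation (S16) gives $\langle f\rangle_\alpha=\alpha\langle Z\rangle_\alpha$. Using $\mu\ge0$ and Eq. (S13), we find

$$
\chi_f=\langle Z\rangle\ge\sum_x\mu_x\big(\tau-\langle b_x(2n-1)\rangle\big)\ge\tau-2\beta n\ge\tau/2 .
$$

Equations (S14), (S16) and (S17) give

$$
{\rm Var}[f]\lesssim\tau\Big(\mu,\Big[q_n^2+\frac{(1-q_n)^2}{n^2\Delta}\Big]\mu\Big)
\lesssim\tau\big(\mu,(1+\tau^2\Delta)^{-1}\mu\big).\tag{S19}
$$

This proves Eq. (S12) for $p=1$.

### Reduction to finitely many states

Fix an integer $R$. Whenever a new list would have nesting depth greater than $R$, or would contain a special absorbing symbol $*$, replace it by $*$. The modified process has finitely many states and local rates at most one.

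Drive both processes by the same Poisson times. A site in the modified process then has its original state if that state has depth at most $R$, and has the state $*$ otherwise. Define $f_R=f$ if no site of $A$ is in the state $*$ at time $\tau$, and $f_R=0$ otherwise. This is an observable of the modified process, of the same class as $f$.

By dominated convergence, $f_R\to f$ in mean square as $R\to\infty$. Both susceptibilities are covariances with the total number of Poisson times in $[0,\tau]$. Hence $\chi_{f_R}\to\chi_f$ and ${\rm Var}[f_R]\to{\rm Var}[f]$. This proves the lower bound in Eq. (9) and completes the proof of Theorem 2. ∎

## IV. Capacity of a cube

Let $A$ be a cube of side $L$, and let $Q=(1+T^2\Delta)^p$. Constants in this section depend only on $d$.

For the upper bound, take $h_x=\max(0,1-{\rm dist}_\infty(x,A)/L)$. Then $\|h\|^2\lesssim L^d$ and $(h,\Delta h)\lesssim L^{d-2}$. Jensen's inequality gives

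$$
\frac{\mathcal C_p}{T}\le\|h\|^{2(1-p)}\big[\|h\|^2+T^2(h,\Delta h)\big]^p\lesssim L^d\,(1+T^2/L^2)^p .
$$

For the lower bound, let $\mu$ be the uniform probability vector on $A$. If $h=1$ on $A$, then $1=(h,\mu)^2\le(h,Qh)(\mu,Q^{-1}\mu)$. In the limit $N\to\infty$, this gives

$$
\frac T{\mathcal C_p}\le\int_{[-\pi,\pi]^d}\frac{d^d\mathbf k}{(2\pi)^d}\,\frac{|\hat\mu(\mathbf k)|^2}{(1+T^2\lambda_{\mathbf k})^p}.\tag{S20}
$$

For $|\mathbf k|\le1/L$, we use $|\hat\mu|\le1$ and the condition $d>2p$. For $|\mathbf k|>1/L$, we use $\lambda_{\mathbf k}\gtrsim L^{-2}$ and Parseval's identity $\int|\hat\mu|^2d^d\mathbf k/(2\pi)^d=L^{-d}$. Each part is at most a constant times $L^{-d}(1+T^2/L^2)^{-p}$. Together with Theorem 2, this proves Eq. (12). ∎
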